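\documentclass[11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rap}[thm]{Recollection}
\theoremstyle{remark}
\newtheorem{rmq}[thm]{Remark}

\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\sy}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Bounded elementary generation over semilocal rings]{Bounded elementary generation of isotropic group schemes over semilocal rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

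\begin{abstract}
We prove that the elementary subgroup of an isotropic reductive group scheme over an arbitrary semilocal ring is a product of boundedly many copies of two opposite unipotent radicals. The bound depends only on the dimension of the group. Nothing is assumed about the residue fields, the isotropic rank or the non-stable $K_1$-functor. The method also works over local-global rings and for smooth groups that are not reductive, among them Bruhat--Tits group schemes and pseudo-reductive groups.
\end{abstract}

\maketitle

\noindent{\bf Keywords:} Reductive group schemes, Elementary subgroups, Bounded generation, Non-stable $K_1$, Semilocal rings, LG rings, Bruhat--Tits group schemes.

\tableofcontents

\section*{Introduction}

The problem studied here comes from the unitriangular factorizations of Chevalley groups. It concerns their analogue for the elementary subgroups that Petrov and Stavrova \cite{PS} attach to isotropic group schemes.

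Let $G$ be a reductive group scheme over a commutative ring $A$. Let $P$ and $P^-$ be opposite parabolic subgroups, with unipotent radicals $U_P$ and $U_{P^-}$. As usual, $P$ is taken \emph{strictly proper}: on no geometric fibre does it contain a simple normal subgroup of $G$.

\begin{defn}
The \textbf{elementary subgroup} $E_P(A)$ is the subgroup of $G(A)$ generated by $U_P(A)$ and $U_{P^-}(A)$. Its \textbf{width} is the least $N$, possibly infinite, such that
$$E_P(A)=\big(U_P(A)\,U_{P^-}(A)\big)^N.$$
\end{defn}

Some restriction on $A$ is needed for the width to be finite, by van der Kallen's example $\mathrm{SL}_3(\mathbb{C}[t])$ \cite{vdK}. The basic case is the following.

\begin{question}\label{Q}
Suppose that $A$ is semilocal.
\begin{enumerate}
\item Is the width of $E_P(A)$ finite?
\item Is it bounded in terms of $\dim G$ alone?
\end{enumerate}
\end{question}

For a split group and a Borel subgroup, the width is at most $2$. This was proved by Vavilov, Smolensky and Sury \cite{VSS}, using Tavgen's reduction to rank one \cite{Tav}. We refer to \cite{HSVZ} for a survey of the split theory.

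In general one still has the Gauss decomposition \cite[XXVI, \S5]{SGA3}. It bounds lengths only up to a factor in the Levi subgroup $M=P\cap P^-$, and it says nothing about the group $E_P(A)\cap M(A)$. If $E_P=G$ on all local $A$-algebras, an ultraproduct argument bounds the width over these algebras. This is a Kneser--Tits property, and it fails in general by Platonov's examples. See \cite{Gil09} for the Kneser--Tits problem and \cite{Ces} for its solution over fields of cohomological dimension at most $2$.

When $E_P(A)\neq G(A)$, the literature mostly describes the quotient $K_1^{G}(A)=G(A)/E_P(A)$. For example, Voronetsky \cite{Vor} studies its solvability over semilocal rings, in isotropic rank at least $2$. For a division ring $D$, the length estimates of \cite{Gvo} in $\mathrm{GL}_n(D)$ are expressed through commutator lengths in $D^\times$, which are not themselves bounded there. Gismatullin, Halupczok and Macpherson \cite[\S1 and \S2.1]{GHM} raise the related question of whether the elementary subgroup is definable.
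\medskip

Our aim is to answer both parts of Question \ref{Q} affirmatively, for every semilocal ring.

We cut the problem in two. The small residue fields contribute a quotient that is built from commuting finite groups of bounded order. What remains is governed by the \emph{symbols} $\sy{x}{y}$, that is, the Levi components of products $xy$ with $x\in U_P$ and $y\in U_{P^-}$. They are analogues of the Dennis--Stein symbols \cite{DS} and of the Bergman operators of a Jordan pair \cite{Loo}.

The new ingredient is a construction of \emph{reservoirs}. A reservoir is a product of at most $\dim G$ symbols, which can absorb one more symbol without growing, provided that the new symbol is close to a trivial one in the Zariski topology (Proposition \ref{absorb}). This is an identity of morphisms of schemes, so it holds over any ring. An arbitrary symbol is then split into two pieces, which are fed to two different reservoirs. The use of a linear relation to shorten a product of symbols is akin to Matzri's bound on symbol length in the Brauer group \cite{Mat}.
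\medskip

The article is arranged as follows.
\begin{enumerate}
\item Section 1 sets up the calculus of symbols and disposes of the small residue fields.
\item Section 2 constructs the reservoirs and bounds the length of products of symbols.
\item Section 3 passes to higher rank and proves the main theorems and their consequences.
\end{enumerate}

Here is the answer to Question \ref{Q}.

\begin{thm}\label{mainred}
For every $d$ there is an integer $N(d)$ with the following property. If $A$ is a semilocal ring, $G$ is a reductive $A$-group scheme of dimension at most $d$, and $P$ is a strictly proper parabolic subgroup, then $E_P(A)$ has width at most $N(d)$.

If moreover $P$ is minimal and the residue fields of $A$ are infinite, the width is at most $2d+2$.
\end{thm}

We deduce it from Theorem \ref{maingen}, which does not require reductivity and holds over all local-global rings. We make no attempt to optimize the constants. In the presence of very small residue fields, our bound is far larger than $2d+2$.

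\section*{Notation and conventions}

Rings are commutative unless stated otherwise. A \emph{residue field} of $A$ is a quotient $A/\mm$ by a maximal ideal. For an $A$-group scheme $X$ and an ideal $I$, we put $X(I)=\ker(X(A)\to X(A/I))$. We write $\dim X$ for the largest dimension of a fibre. An $A$-point of a scheme lies in a given open subscheme as soon as its reductions modulo all maximal ideals do.
\medskip

A ring $A$ is \emph{local-global}, or \emph{LG}, if every polynomial in $A[T_1,\dots,T_r]$ that takes a nonzero value over each residue field takes a unit value over $A$. Semilocal rings are LG by the Chinese remainder theorem. Zero-dimensional rings are LG too. Over an LG ring, a finitely generated projective module of constant rank is free. See \cite{EG} for these facts.
\medskip

Let a split torus $S$ act by automorphisms on a smooth affine $A$-group scheme $G$. The \emph{weights} of the action are the characters occurring in $\Lie(G)$. We always assume that the weight modules have constant rank, which can be achieved by writing $A$ as a finite product. For a cocharacter $\lambda$ of $S$, we write $Z(\lambda)$ for the subgroup fixed by $\lambda$, and $U(\lambda)$ for the subgroup that $\lambda(c)$ contracts to $1$ as $c\to0$.

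\section{Splitting the problem and symbol techniques}

We start with the standard properties of these subgroups.

\begin{rap}\label{dyn}
The subgroups $Z(\lambda)$ and $U(\lambda)$ are closed and smooth, and their formation commutes with base change. The group $Z(\lambda)$ normalizes $U(\pm\lambda)$, and multiplication
$$U(-\lambda)\times Z(\lambda)\times U(\lambda)\longrightarrow G$$
is an open immersion. As a pointed scheme with $S$-action, $U(\lambda)$ is isomorphic to the sum of those weight modules of $\Lie(G)$ on which $\lambda$ is positive. The fixed subgroup of $G$ under any subgroup of multiplicative type of $S$ is closed and smooth.
\end{rap}

\begin{proof}
Apart from the description of $U(\lambda)$ as a scheme, this is \cite[2.1.8, 2.1.11, A.8.10]{CGP}. The coordinate ring of $U(\lambda)$ is graded by $\lambda$ in nonnegative degrees, with $A$ in degree $0$. Let $\mathfrak a$ be its augmentation ideal. Choose an $S$-equivariant section of $\mathfrak a\to\mathfrak a/\mathfrak a^2$. By smoothness, the resulting map $\mathrm{Sym}(\mathfrak a/\mathfrak a^2)\to\mathcal O(U(\lambda))$ is bijective on the associated graded rings for the $\mathfrak a$-adic filtrations. These filtrations are finite in each degree, so the map is bijective.
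\end{proof}

\begin{defn}
A \textbf{graded group} over $A$ is a smooth affine $A$-group scheme with an action $\theta$ of $\Gm$ whose weights lie in $\{0,\pm1,\pm2\}$.

A class of graded groups, over varying rings, is \textbf{bounded} if there is one graded group over a Noetherian ring, called a \textbf{model}, such that every geometric fibre of every member is isomorphic, after a field extension, to a geometric fibre of the model. We allow the ranks of the model to vary between connected components of its base.
\end{defn}

The base changes of a fixed graded group form a bounded class, by Noetherian approximation. So do the reductive graded groups of dimension at most $d$. Indeed, there are finitely many root data of that size, and for each of them finitely many dominant coweights with the required values on the roots.
\medskip

Let $G$ be a graded group. We write $U$, $M$ and $U^-$ for its contracted, fixed and expanded subgroups, and put
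$$\Omega=U^-MU,\qquad E(A)=\langle U(A),U^-(A)\rangle .$$
For $x\in U$ and $y\in U^-$, put $c\cdot x=\theta_c(x)$ and $c\cdot y=\theta_{c^{-1}}(y)$. Both actions extend to $c\in\Aff^1$, with $0\cdot x=0\cdot y=1$.

Let $V_i$ be the weight $i$ part of $\Lie(G)$. By Recollection \ref{dyn} we have $U^-\simeq V_{-1}\times V_{-2}$. We write $y\mapsto\bar y$ for the first projection. It does not depend on the choice of an isomorphism inducing the identity on tangent spaces at $1$. By homogeneity it is a group homomorphism, and $\overline{c\cdot y}=c\bar y$. Its kernel $U_2^-$ is the fixed subgroup of $\mu_2$ in $U^-$. We define $U_2\subset U$ in the same way.

Two other graded groups are attached to $G$.
\begin{itemize}
\item The group $G^{\op}$ is $G$ with the inverse action. It exchanges $U$ and $U^-$.
\item The group $G^{(2)}$ is $G^{\mu_2}$ with the action of $\Gm/\mu_2\simeq\Gm$. Its weights lie in $\{0,\pm1\}$. Its three subgroups are $U_2$, $M$ and $U_2^-$, and its open cell is $\Omega\cap G^{(2)}$.
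\end{itemize}

\begin{defn}
Let $\Qc\subset U\times U^-$ be the open subscheme of pairs $(x,y)$ with $xy\in\Omega$. For such a pair write
$$xy={}^x y\;\sy{x}{y}\;x^y,\qquad {}^x y\in U^-,\quad \sy{x}{y}\in M,\quad x^y\in U.$$
We call $\sy{x}{y}$ the \textbf{symbol} of $(x,y)$. The \textbf{axes} are the subschemes $U\times1$ and $1\times U^-$ of $\Qc$.
\end{defn}

In this article the notations ${}^xy$ and $x^y$ never denote conjugation. On the axes we have $\sy{x}{y}=1$, ${}^xy=y$ and $x^y=x$.

\begin{lem}\label{rules}
The following rules hold for points with values in any $A$-algebra.
\begin{enumerate}
\item Conjugation by $m\in M$ preserves $\Qc$ and the axes, and $m\sy{x}{y}m^{-1}=\sy{mxm^{-1}}{mym^{-1}}$.
\item Let $(x,y_1)\in\Qc$. Then $(x,y_1y_2)\in\Qc$ if and only if $(x^{y_1},y_2)\in\Qc$, and in that case
$$\sy{x}{y_1y_2}=\sy{x}{y_1}\,\sy{x^{y_1}}{y_2}.$$
\item Let $(x_1,y)\in\Qc$. Then $(x_2x_1,y)\in\Qc$ if and only if $(x_2,{}^{x_1}y)\in\Qc$, and in that case
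$$\sy{x_2x_1}{y}=\sy{x_2}{{}^{x_1}y}\,\sy{x_1}{y}.$$
In particular $\sy{x}{y}^{-1}=\sy{x^{-1}}{{}^xy}$.
\item Let $c$ be any scalar. Then $(c\cdot x,y)\in\Qc$ if and only if $(x,c\cdot y)\in\Qc$, and in that case $\sy{c\cdot x}{y}=\sy{x}{c\cdot y}$.
\item The symbol of $(y^{-1},x^{-1})$ in $G^{\op}$ is defined if and only if $(x,y)\in\Qc$, and it equals $\sy{x}{y}^{-1}$.
\item A product of $j$ symbols lies in $U^-(UU^-)^jU$.
\end{enumerate}
\end{lem}

\begin{proof}
Rule (1) is clear, and (5) follows by inverting $xy$. For (2), write $xy_1y_2={}^xy_1\sy{x}{y_1}(x^{y_1}y_2)$, and use that $\Omega$ is stable under left multiplication by $U^-M$. For (3), write $x_2x_1y=(x_2\,{}^{x_1}y)\sy{x_1}{y}x_1^y$, and use that $\Omega$ is stable under right multiplication by $MU$.

For (4), let $c$ vary in $\Aff^1$. When $c$ is invertible we have $\theta_c\big(x\,(c\cdot y)\big)=(c\cdot x)\,y$, and $\theta_c$ preserves $\Omega$ and fixes $M$. So the two open subsets of $\Aff^1$ defined by the two conditions agree on $\Gm$. Both contain the zero section, hence they are equal. The two symbols are morphisms from this open set to $M$ that agree where $c$ is invertible. That locus is schematically dense, so they are equal.

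For (6), let $h\in M$ lie in $U^-(UU^-)^jU$, and write a symbol as $y'xyx'$ with $y'\in U^-$ and $x'\in U$. Then $hy'xyx'=(hy'h^{-1})\,h\,xyx'$ lies in $U^-(UU^-)^{j+1}U$.
\end{proof}

We shall often need points in general position. The next two lemmas provide them.

\begin{lem}\label{LG}
Let $A$ be an LG ring, $I$ an ideal and $W\subset\Aff^r_A$ an open subscheme. Suppose that for each maximal ideal $\mm$, some vector with coordinates in $I$ lies in $W$ modulo $\mm$. Then some vector with coordinates in $I$ lies in $W(A)$.
\end{lem}

\begin{proof}
Consider the values $f(a)$, where $f$ vanishes on the complement of $W$ and $a$ has coordinates in $I$. They generate the unit ideal. So finitely many of them, say $f_1(a_1),\dots,f_p(a_p)$, already do. Apply the LG property to the polynomial $\sum_j T_j\,f_j\big(\sum_l T'_l\,a_l\big)$.
\end{proof}

\begin{lem}\label{degree}
Let $B$ be a Noetherian scheme and $Z\subset\Aff^r_B$ a closed subset. There is an integer $D$ such that every fibre of $Z$ is either the whole affine space or is contained in a hypersurface of degree at most $D$.
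\end{lem}

\begin{proof}
Cover $B$ by finitely many affine open sets. Over each of them, $Z$ is defined by finitely many polynomials. Take for $D$ the largest of their degrees.
\end{proof}

\begin{lem}\label{gaussfield}
For each bounded class there is an integer $q_1$ with the following property. Let $G$ be a fibre of a member of the class, over a field $k$ with more than $q_1$ elements. For all $g_1,g_2\in G^0(k)$ there is $x\in U(k)$ such that $xg_1,xg_2\in\Omega(k)$.
\end{lem}

\begin{proof}
We first show that $Ug$ meets $\Omega$ when $k$ is algebraically closed, $G$ is connected and $g\in G(k)$. Put $P=MU$.

Suppose that $G$ is reductive, so that $P$ is parabolic. The closure of $PgP/P$ in $G/P$ contains a point fixed by a Borel subgroup of $P$, and this can only be the base point. So $PgP=MUgP$ meets the open set $\Omega=U^-P$. Since $M\Omega P=\Omega$, the set $Ug$ meets $\Omega$.

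In general, let $R$ be the unipotent radical of $G$. The groups $U$, $M$ and $U^-$ map onto the corresponding subgroups of $G/R$, and $R\subset U^-P$ \cite[2.1.9, 2.1.12]{CGP}. Hence $\Omega R=U^-RP=\Omega$. So $\Omega$ is the inverse image of the open cell of $G/R$, and the reductive case applies.

Now apply Lemma \ref{degree} to the closed set $\{(x,g): xg\notin\Omega\}$ for the model, with $g$ as parameter. It shows that the unsuitable $x$ all lie in the zero set of a nonzero polynomial on $U$ of bounded weighted degree, with coefficients in an extension of $k$. The weighted degree does not depend on the homogeneous coordinates used. Such a polynomial cannot vanish on all of $U(k)$ once $|k|$ exceeds its degree.
\end{proof}

For the rest of this section we fix a bounded class, which we may take stable under $G\mapsto G^{\op}$, and an integer $q\geq q_1$. Let $G$ be a member of the class over an LG ring $A$. Let $I$ be the intersection of the maximal ideals whose residue field has at most $q$ elements. If there are none, $I=A$. Lemmas \ref{LG} and \ref{gaussfield} give the following fact.
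\begin{itemize}
\item[$(\ast)$] If $g_1,g_2\in E(A)$ lie in $\Omega$ modulo every $\mm\supset I$, there is $x_0\in U(I)$ such that $x_0g_1,x_0g_2\in\Omega(A)$.
\end{itemize}

Call a pair in $\Qc(A)$ \emph{admissible} if it lies on the axes modulo every maximal ideal $\mm\supset I$. Since $I$ is the intersection of these ideals, an admissible pair satisfies
\begin{equation}\label{cong}
{}^xy\equiv y,\qquad \sy{x}{y}\equiv1,\qquad x^y\equiv x\pmod I .
\end{equation}
Let $H_I\subset M(I)$ be the group generated by the symbols of admissible pairs. By Lemma \ref{rules}, this set of generators is stable under inversion, and it is the same for $G$ and $G^{\op}$. We put
$$E_I=\langle U(I),\,U^-(I),\,H_I\rangle\subset E(A).$$

\begin{prop}\label{EI}
\begin{enumerate}
\item We have $E_I=U(I)\,U^-(I)\,H_I\,U(I)$.
\item The subgroup $E_I$ is normal in $E(A)$.
\item The homomorphism $E(A)/E_I\to G(A/I)$ has central kernel.
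\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $\Sigma$ be the right-hand side. It is stable under multiplication on either side by $U(I)$ and by $H_I$. So it suffices to show that $yxy'\in\Sigma$ for $y,y'\in U^-(I)$ and $x\in U(I)$.

By $(\ast)$, choose $x_0\in U(I)$ with $x_0y$ and $x_0yxy'$ in $\Omega(A)$. Write $x_0y=y_1m_1x_1$ in $U^-MU$. Then $x_1xy'\in\Omega(A)$, and we write it as $y_2m_2x_2$. The pairs $(x_0,y)$ and $(x_1x,y')$ are admissible. By \eqref{cong},
$$yxy'=x_0^{-1}y_1m_1y_2m_2x_2\in\Sigma .$$

(2) By the symmetry between $G$ and $G^{\op}$, it suffices to conjugate by $x\in U(A)$. Such an $x$ normalizes $U(I)$, and $[x,h]\in U(I)$ for all $h\in M(I)$. Let $y\in U^-(I)$. By $(\ast)$ there is $x_0\in U(I)$ such that $(x_0x,y)$ lies in $\Qc(A)$, and this pair is admissible. Then \eqref{cong} gives $x_0xyx^{-1}\in U^-(I)H_IU(I)$.

(3) Let $g\in E(A)\cap G(I)$. By $(\ast)$ we have $g\in U(I)U^-(I)M(I)U(I)$. So $g$ is congruent modulo $E_I$ to an element $m\in M(I)$. The commutators of $m$ with $U(A)$ and $U^-(A)$ lie in $U(I)$ and $U^-(I)$.
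\end{proof}

We can now deal with the small residue fields.

\begin{prop}\label{small}
There is an integer $c$, depending only on $q$ and $\dim G$, such that
$$E(A)=\big(U(A)U^-(A)\big)^{c}\,E_I .$$
\end{prop}

\begin{proof}
We may assume $I\neq A$. Put $d=\dim G$, $Q=q!+1$ and $\overline E=E(A)/E_I$. The ring $A/I$ satisfies the identity $a^Q=a$. Hence it is a filtered union of finite subrings, each of which is a product of fields with at most $Q$ elements. The maps $U^{\pm}(A)\to\overline E$ factor through the quotients $U^{\pm}(A/I)$, where $U^+=U$.

Let $g\in\overline E$, and write it as a word in elements of $U^{\pm}(A/I)$. Choose a finite subring $B=\prod_j k_j$ of $A/I$ over which $G_{A/I}$ descends to a smooth affine group $G_B$ with $\Gm$-action, and over which all letters of the word are defined. Let $\Gamma_j\subset\overline E$ be generated by the images of the factors $U_B^{\pm}(k_j)$ of $U_B^{\pm}(B)$. Then $g$ lies in the group generated by the $\Gamma_j$.

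The groups $\Gamma_j$ commute with each other. Indeed, let $i\neq j$, and let $x\in U(A)$ and $y\in U^-(A)$ lift elements of $U_B(k_i)$ and $U_B^-(k_j)$. Modulo each $\mm\supset I$, one of $x$ and $y$ is trivial. By $(\ast)$ we may change the lift $x$ so that $(x,y)\in\Qc(A)$. This pair is admissible, and \eqref{cong} gives $xy=yx$ in $\overline E$.

The order of $\Gamma_j$ is bounded. Indeed, its image in $G(A/I)$ comes from $G_B^0(k_j)$, which has at most $(Q+1)^d$ elements \cite[Lemma 3.5]{Nor}. By Proposition \ref{EI}(3), the centre of $\Gamma_j$ has index at most $(Q+1)^d$. By Schur's theorem, the order of the derived subgroup is bounded in terms of this index. The abelianization is a quotient of $U_B(k_j)\times U_B^-(k_j)$, so it has order at most $Q^d$. Thus $|\Gamma_j|\leq c$ for some $c=c(q,d)$.

It follows that $\Gamma_j$ is the image of $\big(U_B(k_j)U^-_B(k_j)\big)^c$. Since the $\Gamma_j$ commute, $g$ lies in the image of $\big(U_B(B)U_B^-(B)\big)^c$.
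\end{proof}

To sum up, Propositions \ref{EI} and \ref{small} and Lemma \ref{rules}(6) reduce the bounded generation of $E(A)$ to one statement: every element of $H_I$ is a product of boundedly many symbols.

\section{Absorption techniques}

In this section $G$ is a graded group over an arbitrary ring, until stated otherwise. We write $n_i$ for the rank of $V_i$. Every construction below depends only on the graded group and commutes with base change.

Put $\nu=n_{-1}$. Let $\Rc_1\subset\Qc^{\nu}$ be the open subscheme of tuples $r=(a_i,y_i)_{1\leq i\leq\nu}$ such that $\bar y_1,\dots,\bar y_\nu$ is a basis of $V_{-1}$. Define $\rho_1:\Rc_1\to M$ by
$$\rho_1(r)=\sy{a_\nu}{y_\nu}^{-1}\cdots\sy{a_1}{y_1}^{-1}.$$
The following lemma is the main computation of the article. It shows that such a product can absorb the weight $-1$ part of a new symbol.

\begin{lem}\label{key}
There are an open subscheme $\Dc_1\subset\Qc\times\Rc_1$ and a morphism
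$$\Dc_1\to U_2^-\times\Rc_1,\qquad (x,y,r)\mapsto(z,r'),$$
such that $(x,z)\in\Qc$ and
$$\sy{x}{y}\,\rho_1(r)=\rho_1(r')\,\sy{x}{z}.$$
If $(x,y)$ lies on the axes, then $(x,y,r)\in\Dc_1$ for every $r$, and $(x,z)$ lies on the axes.
\end{lem}

\begin{proof}
Write $\bar y=\sum_i e_i\bar y_i$. The $e_i$ are regular functions on $\Qc\times\Rc_1$. There is a unique $z\in U_2^-$ such that $y=z\,(e_1\cdot y_1)\cdots(e_\nu\cdot y_\nu)$. Put
$$p_i=z\,(e_1\cdot y_1)\cdots(e_i\cdot y_i)\qquad(0\leq i\leq\nu),$$
so that $p_0=z$ and $p_\nu=y$. We work on the open set where all the pairs $(x,p_i)$ lie in $\Qc$. There we put
$$m_i=\sy{x}{p_i},\qquad b_i=e_i\cdot x^{p_{i-1}}\in U.$$
By rules (2) and (4) of Lemma \ref{rules}, the pair $(b_i,y_i)$ lies in $\Qc$ and
$$m_i=m_{i-1}\,\sy{x^{p_{i-1}}}{e_i\cdot y_i}=m_{i-1}\,\sy{b_i}{y_i}.$$
The symbols $\sy{a_i}{y_i}$ and $\sy{b_i}{y_i}$ have the same second entry, so rule (3) merges them. It shows that $(a_ib_i^{-1},{}^{b_i}y_i)\in\Qc$ and that
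$$\sy{a_ib_i^{-1}}{{}^{b_i}y_i}^{-1}=\sy{b_i}{y_i}\,\sy{a_i}{y_i}^{-1}.$$
Conjugate this last pair by $m_{i-1}$, that is, put
$$a_i'=m_{i-1}\,a_ib_i^{-1}\,m_{i-1}^{-1},\qquad y_i'=m_{i-1}\,({}^{b_i}y_i)\,m_{i-1}^{-1}.$$
By rule (1), we have $(a'_i,y'_i)\in\Qc$ and
$$\sy{a_i'}{y_i'}^{-1}=m_i\,\sy{a_i}{y_i}^{-1}\,m_{i-1}^{-1}.$$
The product of these relations telescopes:
$$\sy{a'_\nu}{y'_\nu}^{-1}\cdots\sy{a'_1}{y'_1}^{-1}=m_\nu\,\rho_1(r)\,m_0^{-1}=\sy{x}{y}\,\rho_1(r)\,\sy{x}{z}^{-1}.$$
Let $\Dc_1$ be the open set where, in addition, the $\overline{y'_i}$ form a basis. On it, $r'=(a'_i,y'_i)_i$ lies in $\Rc_1$ and satisfies the required identity.

If $x=1$, then $m_i=1$ and $b_i=1$ for all $i$. If $y=1$, then $e_i=0$ and $z=p_i=1$, so again $m_i=1$ and $b_i=1$. In both cases $r'=r$ and $(x,z)$ lies on the axes.
\end{proof}

Three applications of the lemma absorb the whole symbol. Put
$$n=n_{-1}+n_1+n_{-2}\leq\dim G.$$

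\begin{prop}\label{absorb}
There are a finitely presented scheme $\Rc$, a morphism $\rho:\Rc\to M$, an open subscheme $\Dc\subset\Qc\times\Rc$ and a morphism $\varphi:\Dc\to\Rc$ with the following properties.
\begin{enumerate}
\item Each $\rho(r)$ is a product of $n$ symbols.
\item If the modules $V_i$ are free, there is $r_0\in\Rc(A)$ with $\rho(r_0)=1$.
\item The set $\Dc$ contains $(x,y,r)$ whenever $(x,y)$ lies on the axes.
\item On $\Dc$ we have $\sy{x}{y}\,\rho(r)=\rho(\varphi(x,y,r))$.
\end{enumerate}
\end{prop}

We call the points of $\Rc$ \emph{reservoirs}.

\begin{proof}
Let $(\Rc_2,\rho_2)$ and $(\Rc_3,\rho_3)$ be the analogues of $(\Rc_1,\rho_1)$ for $G^{\op}$ and $G^{(2)}$. Put $\sigma(r_2)=\rho_2(r_2)^{-1}$ and
$$\Rc=\Rc_1\times\Rc_2\times\Rc_3,\qquad\rho(r_1,r_2,r_3)=\rho_1(r_1)\,\sigma(r_2)\,\rho_3(r_3).$$
Property (1) follows from rules (3) and (5) of Lemma \ref{rules}. For (2), choose bases and take all the $a_i$ equal to $1$.

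We now move $\sy{x}{y}$ across the three factors. Lemma \ref{key} for $G$ gives
$$\sy{x}{y}\,\rho_1(r_1)=\rho_1(r_1')\,\sy{x}{z},\qquad z\in U_2^-.$$
By rule (1), we have $\sy{x}{z}\sigma(r_2)=\sigma(r_2)\sy{x_1}{z_1}$, where $(x_1,z_1)$ is conjugate to $(x,z)$ under $M$. In particular $z_1\in U_2^-$. Apply Lemma \ref{key} for $G^{\op}$ to the pair $(z_1^{-1},x_1^{-1})$, and take inverses. By rule (5) this gives
$$\sigma(r_2)\,\sy{x_1}{z_1}=\sy{x_2}{z_1}\,\sigma(r_2'),\qquad x_2\in U_2 .$$
By rule (1) again, the right-hand side equals $\sigma(r_2')\sy{x_3}{z_3}$ with $(x_3,z_3)\in U_2\times U_2^-$. This last symbol is a symbol of $G^{(2)}$, which has no weight $-2$. So Lemma \ref{key} for $G^{(2)}$ leaves no remainder:
$$\sy{x_3}{z_3}\,\rho_3(r_3)=\rho_3(r_3').$$

Let $\Dc$ be the open set on which the three steps are defined in succession, and put $\varphi=(r_1',r_2',r_3')$. Then (4) holds. Each step is defined at a pair lying on the axes, and passes on a pair lying on the axes. This gives (3).
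\end{proof}

An arbitrary pair need not lie in $\Dc$. We therefore split it. For $(x,y)\in\Qc$ and a scalar $s$ such that $(x,s\cdot y)\in\Qc$, put
$$\xi'_s=(x,\;s\cdot y),\qquad \xi''_s=\big(x^{s\cdot y},\;(s\cdot y)^{-1}y\big).$$
By rule (2), both pairs lie in $\Qc$, and
\begin{equation}\label{split}
\sy{x}{y}=\langle\xi'_s\rangle\,\langle\xi''_s\rangle .
\end{equation}
Given two reservoirs $r$ and $\tilde r$, let $W(x,y,r,\tilde r)\subset\Aff^1$ be the open set of those $s$ for which
$$(x,s\cdot y)\in\Qc,\qquad(\xi'_s,r)\in\Dc,\qquad\big(\rho(r)^{-1}\xi''_s\,\rho(r),\,\tilde r\big)\in\Dc .$$

\begin{lem}\label{W}
Suppose that $G$, $(x,y)$, $r$ and $\tilde r$ are given over a field $k$, and put $W=W(x,y,r,\tilde r)$.
\begin{enumerate}
\item If $(x,y)$ lies on the axes, then $W=\Aff^1$.
\item For each bounded class there is an integer $q_2$ such that $W(k)\neq\emptyset$ whenever $G$ is a fibre of a member of the class and $|k|>q_2$.
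\end{enumerate}
\end{lem}

\begin{proof}
In case (1), both $\xi'_s$ and $\xi''_s$ lie on the axes for all $s$.

In general, the first of the three conditions holds at $s=0$ and at $s=1$. The pair $\xi'_0$ lies on the axes, so the second condition holds at $s=0$. The pair $\xi''_1$ lies on the axes, so the third holds at $s=1$. Thus $W$ is an intersection of nonempty open subsets of $\Aff^1_k$, and it is nonempty. These sets $W$ are the fibres of a single open subscheme of the affine line over $\Qc\times\Rc\times\Rc$. Lemma \ref{degree}, applied to the model, bounds the number of points in their complements.
\end{proof}

We return to the setting of the end of Section 1. So $G$ is a member of a bounded class over an LG ring $A$, and we now take $q=\max(q_1,q_2)$.

\begin{thm}\label{symbols}
Every element of $H_I$ is a product of $2n$ symbols.
\end{thm}

\begin{proof}
Let $X$ be the set of products $\rho(r)\rho(\tilde r)$ with $r,\tilde r\in\Rc(A)$. It contains $1$, because the $V_i$ are free. The generators of $H_I$ are stable under inversion. So it suffices to show that $\sy{x}{y}X\subset X$ for every admissible pair $(x,y)$.

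Fix $r$ and $\tilde r$. The open set $W(x,y,r,\tilde r)\subset\Aff^1_A$ has a point over every residue field $A/\mm$. This follows from Lemma \ref{W}(1) if $\mm\supset I$, and from Lemma \ref{W}(2) otherwise. By Lemma \ref{LG} it has an $A$-point $s$. By \eqref{split},
$$\sy{x}{y}\,\rho(r)\rho(\tilde r)=\Big(\langle\xi'_s\rangle\,\rho(r)\Big)\Big(\big\langle\rho(r)^{-1}\xi''_s\,\rho(r)\big\rangle\,\rho(\tilde r)\Big).$$
By Proposition \ref{absorb}(4), both factors lie in $\rho(\Rc(A))$.
\end{proof}

\begin{rmq}
There is also a relative statement over any ring $A$, provided that the $V_i$ are free. Take for $I$ the Jacobson radical. Then $(\ast)$ holds with $x_0=1$, so Proposition \ref{EI} remains valid. Every admissible pair lies on the axes modulo every maximal ideal, so a single reservoir absorbs it. Hence the normal closure of $U(I)$ and $U^-(I)$ in $E(A)$ is contained in $\big(U(A)U^-(A)\big)^{n+2}$.
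\end{rmq}

\section{Main results}

We first combine the two previous sections.

\begin{thm}\label{graded}
For each bounded class of graded groups there is an integer $N$ such that, for every member $G$ over an LG ring $A$,
$$E(A)=\big(U(A)U^-(A)\big)^N.$$
If the residue fields of $A$ are infinite, one may take $N=2\dim G+2$.
\end{thm}

\begin{proof}
By Proposition \ref{EI}(1), Theorem \ref{symbols} and Lemma \ref{rules}(6),
$$E_I\subset U(A)U^-(A)\,\big(U(A)U^-(A)\big)^{2n}\,U(A)\subset\big(U(A)U^-(A)\big)^{2n+2}.$$
Proposition \ref{small} then gives the result with $N=c+2n+2$. If the residue fields are infinite, then $I=A$ and $E_I=E(A)$.
\end{proof}

We now pass to tori of any rank. Let a split torus $S$ act on a smooth affine group scheme $G$. Call the action \emph{short} if, for every line $\ell\subset X^*(S)\otimes\mathbb Q$, there is a nonzero character $\alpha\in\ell$ such that the weights lying on $\ell$ belong to $\{0,\pm\alpha,\pm2\alpha\}$. This holds whenever the nonzero weights lie in a root system, reduced or not.

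For such a line, the fixed subgroup $G_\alpha=G^{\ker\alpha}$ is a graded group for the action of $S/\ker\alpha\simeq\Gm$. We write $U_{(\alpha)}$ and $U_{(-\alpha)}$ for its contracted and expanded subgroups.

A cocharacter $\lambda$ is \emph{regular} if no nonzero weight vanishes on it. We put
$$E_\lambda(A)=\langle U(\lambda)(A),U(-\lambda)(A)\rangle .$$
The next lemma is a form of Tavgen's rank reduction \cite{Tav} that needs no Weyl group.

\begin{lem}\label{walls}
Let the action be short, and let $N\geq1$. Suppose that for each $G_\alpha$, the set $\big(U_{(\alpha)}(A)U_{(-\alpha)}(A)\big)^N$ is a group. Then, for every regular $\lambda$,
$$E_\lambda(A)=\big(U(\lambda)(A)\,U(-\lambda)(A)\big)^N.$$
\end{lem}

\begin{proof}
Let $\Pi_\lambda$ be the right-hand side. The kernels of the nonzero weights cut $X_*(S)\otimes\mathbb R$ into chambers. By Recollection \ref{dyn}, the group $U(\lambda)$ is contracted by every cocharacter in the chamber of $\lambda$. So $U(\lambda)$ and $\Pi_\lambda$ depend only on that chamber.

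Let $\lambda$ and $\lambda'$ lie in adjacent chambers. Let $\mu$ be a cocharacter in the relative interior of their common wall. The weights vanishing on $\mu$ are those on one line $\mathbb Q\alpha$, and we choose the sign of $\alpha$ so that $\langle\alpha,\lambda\rangle>0$.

All the weights of $U(\lambda)$ are nonnegative on $\mu$. Hence taking limits under $\mu$ defines a retraction of $U(\lambda)$ onto $U(\lambda)\cap Z(\mu)$. By Recollection \ref{dyn}, its image is $U_{(\alpha)}$ and its kernel is $U(\mu)$. The same argument applies to $-\lambda$ and $\pm\lambda'$. Put $X=U_{(\alpha)}(A)$, $Y=U_{(-\alpha)}(A)$ and $R^{\pm}=U(\pm\mu)(A)$. We obtain
\begin{align*}
U(\lambda)(A)&=XR^+, & U(-\lambda)(A)&=YR^-,\\
U(\lambda')(A)&=YR^+, & U(-\lambda')(A)&=XR^-.
\end{align*}
The groups $X$ and $Y$ lie in $Z(\mu)(A)$, so they normalize $R^+$ and $R^-$. Therefore
$$\Pi_\lambda=(XY)^N(R^+R^-)^N,\qquad\Pi_{\lambda'}=(YX)^N(R^+R^-)^N .$$
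The set $(XY)^N$ is a group, so it equals its inverse $(YX)^N$. Thus $\Pi_\lambda=\Pi_{\lambda'}$.

Any two chambers are joined by a gallery, so $\Pi_\lambda=\Pi_{-\lambda}$. This set contains $1$ and is stable under left multiplication by both $U(\lambda)(A)$ and $U(-\lambda)(A)$. It is therefore equal to $E_\lambda(A)$.
\end{proof}

\begin{thm}\label{maingen}
Let $G$ be a smooth affine group scheme over a ring $A_0$, with a short action of a split torus, and let $\lambda$ be a regular cocharacter. There is an integer $N$ such that, for every LG ring $A$ over $A_0$,
$$E_\lambda(A)=\big(U(\lambda)(A)\,U(-\lambda)(A)\big)^N .$$
If the residue fields of $A$ are infinite, one may take $N=2\dim G+2$.
\end{thm}

\begin{proof}
Only finitely many lines contain a nonzero weight. The base changes of the corresponding groups $G_\alpha$ form a bounded class. Apply Theorem \ref{graded} and Lemma \ref{walls}.
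\end{proof}

We can now answer Question \ref{Q}.

\begin{proof}[Proof of Theorem \ref{mainred}]
We may assume that $A$ is connected. There is a cocharacter $\nu$ of $G$ with $U_P=U(\nu)$ and $U_{P^-}=U(-\nu)$ \cite[\S7.3]{Gil15}. Let $S$ be a maximal split torus through which $\nu$ factors, acting by conjugation.

We use the following facts from \cite[XXVI, \S5 and \S7]{SGA3}.
\begin{itemize}
\item The nonzero weights of $S$ form a root system $\Phi$, possibly non-reduced.
\item Every element of its Weyl group is induced by an element of $G(A)$.
\item For regular $\lambda$, the scheme $U(\lambda)$ is the product of the $U_{(\alpha)}$, where $\alpha$ runs over the indivisible roots that are positive on $\lambda$.
\item We have $G(A)=U_P(A)\,U_{P^-}(A)\,P(A)$.
\end{itemize}

In particular the action is short. For an indivisible root $\alpha$, the centralizer of the maximal subtorus of $\ker\alpha$ is reductive. It contains the smooth closed subgroup $G_\alpha$ and has the same Lie algebra, so the two coincide. Thus the $G_\alpha$ belong to the bounded class of reductive graded groups of dimension at most $d$. Theorem \ref{graded} and Lemma \ref{walls} give an integer $N_0=N_0(d)$ such that
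$$E_\lambda(A)=\big(U(\lambda)(A)\,U(-\lambda)(A)\big)^{N_0}$$
for every regular $\lambda$. If the residue fields are infinite, we may take $N_0=2d+2$. When $P$ is minimal, $\nu$ is regular, and this finishes the proof.

In general, choose a regular $\lambda$ whose chamber has $\nu$ in its closure. Then $E_P(A)\subset E_\lambda(A)$. The cocharacter $\nu$ vanishes on no irreducible component of $\Phi$. Otherwise, on a geometric fibre, the root groups of that component would generate a nontrivial semisimple normal subgroup contained in $P$.

So every root $\alpha$ has a conjugate under the Weyl group that is positive on $\nu$. This means that $U_{(\alpha)}\subset gU_Pg^{-1}$ for some $g\in G(A)$. By the Gauss decomposition we may take $g\in U_P(A)U_{P^-}(A)$. It follows that
$$U_{(\alpha)}(A)\subset\big(U_P(A)U_{P^-}(A)\big)^3.$$
There are at most $d/2$ positive roots, so $N(d)=3dN_0(d)$ has the required property.
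\end{proof}

The uniformity of the bound has the following consequences.

\begin{coro}
Let $G$ be a reductive group scheme over any ring $A_0$, with a strictly proper parabolic subgroup $P$. Put $N=N(\dim G)$, and let $\pi:(U_P\times U_{P^-})^N\to G$ be the multiplication morphism.
\begin{enumerate}
\item For every $A_0$-algebra $A$, each element of $E_P(A)$ lifts along $\pi$ Zariski locally on $\operatorname{Spec}A$.
\item One positive existential formula, with parameters in $A_0$, defines $E_P(A)$ for all semilocal $A_0$-algebras $A$.
\item For every family $(A_i)$ of semilocal $A_0$-algebras, $E_P(\prod_iA_i)=\prod_iE_P(A_i)$. Hence $K_1^G(\prod_iA_i)=\prod_iK_1^G(A_i)$.
\end{enumerate}
\end{coro}

\begin{proof}
For semilocal $A$, Theorem \ref{mainred} says that $E_P(A)$ is the image of $\pi$ on $A$-points. The source and target of $\pi$ are affine and finitely presented. This gives (2) and (3). For (1), apply the theorem to the local rings of $A$ and spread out.
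\end{proof}

In particular, (2) covers the definability question of \cite{GHM}. We end with examples where the group is not reductive.

\begin{coro}
The conclusion of Theorem \ref{maingen} holds in each of the following cases.
\begin{enumerate}
\item The ring $A_0$ is a henselian discrete valuation ring, and $G$ is a smooth affine Bruhat--Tits group scheme \cite{BT} containing the split $A_0$-torus that extends a maximal split torus of the generic fibre. This includes the parahoric group schemes.
\item The ring $A_0$ is a field, $G$ is pseudo-reductive, and the torus is a maximal split torus of $G$.
\item The group is $G=\mathrm{GL}_m(\Lambda)$ with $m\geq2$ and the torus is $\Gm^m$, where $\Lambda$ is an associative $A_0$-algebra that is finitely generated and projective as a module.
\end{enumerate}
\end{coro}

\begin{proof}
In each case the nonzero weights lie in a root system. In (1) it is the relative root system of the generic fibre. For (2) see \cite[C.2.15]{CGP}. In (3) it is of type $A_{m-1}$.
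\end{proof}

\begin{coro}
In the setting of Theorem \ref{maingen}, let $(A,\mm)$ be a complete Noetherian local $A_0$-algebra. Then $E_\lambda(A)$ is closed in $G(A)$ for the $\mm$-adic topology.
\end{coro}

\begin{proof}
Let $g$ lie in the closure. Consider the finite system of polynomial equations that expresses $g$ as an element of $\big(U(\lambda)U(-\lambda)\big)^N$. By Theorem \ref{maingen}, it has a solution modulo every power of $\mm$. By the strong approximation theorem for complete Noetherian local rings \cite{PP}, it has a solution in $A$.
\end{proof}

\begin{rmq}
The bound on the weights is used in the proof of Proposition \ref{absorb}. It ensures that the symbol left after the first two steps comes from the smaller graded group $G^{(2)}$. We do not know whether Theorem \ref{graded} holds for an arbitrary action of $\Gm$ on a smooth affine group scheme.
\end{rmq}

\end{document}
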